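\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Vol}{\operatorname{Vol}}

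\title[Calabi-Yau manifolds and strong formality]{Calabi-Yau manifolds whose cohomology ring rules out strong formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ we construct a simply connected projective $n$-fold with holonomy $\SU(n)$ such that every compact K\"ahler manifold with the same real cohomology ring (and with $h^{2,0}=0$, if $n=5$) has a non-vanishing ABC Massey product. We also show that a single linking tensor is a complete obstruction to strong formality of Calabi-Yau $3$-folds, and use it to find all strongly formal members of the family of Mart\'in-Merch\'an and Stelzig.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold is strongly formal if its bigraded algebra of forms is connected by pluripotential quasi-isomorphisms to one with zero differentials \cite{MS}, \cite{Ste}. This forces all ABC Massey products \cite{AT} to vanish. Unlike rational formality \cite{DGMS}, strong formality can fail for compact K\"ahler manifolds \cite{PSZ}.

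Mart\'in-Merch\'an and Stelzig \cite{MMS} showed that it can even fail for Calabi-Yau $3$-folds. They found a family $X_\tau$ over the upper half-plane, with divisors $D_1,\dots,D_4$, such that
\begin{equation}\label{eqn: MMS}
\int_{D_1}\langle D_2,D_3,D_4\rangle_{ABC}=\frac4\pi\log|1-\lambda(\tau)|,
\end{equation}
where $\lambda$ is the modular $\lambda$-function. This obstruction depends on the complex structure and disappears along a real curve of parameters. One is led to ask whether the members on that curve are strongly formal, and whether there are Calabi-Yau manifolds for which no change of complex structure removes the obstruction.

Both questions have a positive answer. For the second one this holds in every dimension $n\geq 3$. That range is optimal, since elliptic curves and K3 surfaces are strongly formal \cite{Ste}.

\begin{thmintro}\label{thmA}
For every $n\geq 3$ there is a simply connected projective $n$-fold $X_n$ with holonomy $\SU(n)$ and the following property. Let $X$ be any compact K\"ahler manifold with $H^*(X;\R)\cong H^*(X_n;\R)$ as graded algebras. If $n=5$, assume also that $h^{2,0}(X)=0$. Then $X$ is projective and has a non-vanishing ABC Massey product, so it is not strongly formal.

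More precisely, there are an ample class $\omega$, real divisor classes $a_1,a_1',\dots,a_5,a_5'$, distinct points $t_1,\dots,t_5\in\CP^1$ and a constant $C\neq0$ such that, for distinct $i,j,k,l$,
\[
\int_X\omega^{n-3}(a_i-a_j)\,\langle a_i+a_j,\ a_k'+a_l',\ a_k'-a_l'\rangle_{ABC}=C\cdot\log\left|\frac{(t_k-t_i)(t_l-t_j)}{(t_k-t_j)(t_l-t_i)}\right| ,
\]
and these numbers are not all zero.
\end{thmintro}

In particular, for all $n\geq3$, no K\"ahler deformation of $X_n$ is strongly formal, and neither is any compact manifold with holonomy $\SU(n)$ that is homotopy equivalent to $X_n$. We do not know whether the extra assumption for $n=5$ can be dropped.

The point of the proof is that the cohomology ring forces a geometric structure. A $3$-dimensional linear section of $X$ must fibre over $\CP^1$ with five prescribed reducible fibres. The Massey products compute the absolute values of the cross ratios of their base points, and five points cannot have all their cross ratios on the unit circle.

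For the first question we need a sufficient condition for strong formality. On a compact K\"ahler $3$-fold, two exact $(2,2)$-forms have a linking number
\[
\lk(\xi,\xi')=\int u\wedge\xi',\qquad i\del\delbar u=\xi .
\]
It is symmetric and does not depend on $u$.

\begin{thmintro}\label{thmB}
Let $X$ be a compact K\"ahler $3$-fold with $h^{1,0}=h^{2,0}=0$. Represent $V=H^2(X;\C)$ linearly by closed $(1,1)$-forms and put $K=\ker(\Sym^2V\to H^4(X;\C))$. Then $X$ is strongly formal if and only if $\lk\colon\Sym^2K\to\C$ vanishes on $\ker(\Sym^2K\to\Sym^4V)$.
\end{thmintro}

\begin{corintro}\label{corC}
The $3$-fold $X_\tau$ is strongly formal if and only if $|1-\lambda(\tau)|=1$.
\end{corintro}

So strong formality is not invariant under deformations of Calabi-Yau $3$-folds, and the manifold of \cite{MMS} does not have the property in Theorem \ref{thmA}.

\medskip
\noindent\textbf{Related work:} Contr\`o \cite{Con} treats strong formality of hyperk\"ahler manifolds, and Magalh\~aes \cite{Mag} develops an obstruction theory for the related notion of mixed Hodge formality. It was observed in \cite{PSZ} that the cohomology ring can exclude strong formality when $b_1>0$, through Catanese's theorem \cite{Cat} on fibrations over curves of genus at least two. The shape of our Massey products and their link with cross ratios come from \cite{MMS}, \cite{PSZ}. The manifolds are built by the methods of Schoen \cite{Sch} and Cynk--Hulek \cite{CH}. Reading off Hodge structures from a cohomology ring follows Voisin \cite{Voi}. For other uses of the cubic form and the index theorem to control divisors, see \cite{Wil}, \cite{Bdd}. The tensor in Theorem \ref{thmB} is a pluripotential analogue of the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}.

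\section{Linking numbers and strong formality}

\subsection{Preliminaries}
Let $\alpha,\beta,\gamma$ be closed forms of pure type with $\alpha\beta=i\del\delbar x$ and $\beta\gamma=i\del\delbar y$. Their ABC Massey product is the Aeppli class of $\alpha y-x\gamma$, modulo multiples of $[\alpha]$ and $[\gamma]$.

A cbba is a graded-commutative, $\Z^2$-graded, bidifferential algebra. In this section, a quasi-isomorphism is a map inducing isomorphisms in Bott-Chern and Aeppli cohomology. A \emph{square} is a bicomplex with basis $u,\del u,\delbar u,\del\delbar u$, and $\square U$ is the sum of squares generated by a bigraded space $U$. We use three standard facts, see \cite{Ste}. Sums of squares are injective bicomplexes. They are exactly the bicomplexes without cohomology. On a compact K\"ahler manifold, the kernel of the harmonic projection $A(X)\to H(X)$ is a sum of squares.

\subsection{A complete obstruction in dimension three}
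The sufficiency part below adapts an idea of Lambrechts and Stanley \cite{LS}: one enlarges a model until dividing by the radical of the Poincar\'e pairing does not change its cohomology.

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Necessity.} In any cbba quasi-isomorphic to $A(X)$, choose closed representatives of $V$ and elements $u_k$ with $i\del\delbar u_k=k$, linear in $k\in K$. An element $\sum k\cdot k'$ of $\ker(\Sym^2K\to\Sym^4V)$ gives an Aeppli class $[\sum u_kk']$, which does not depend on the $u_k$. Move the representatives along $v+t\,i\del\delbar\phi(v)$ and extend $\phi$ to $\Sym V$ by the Leibniz rule. We can take $\frac{d}{dt}u_k=\phi(k)$, and then $\frac d{dt}\sum u_kk'\equiv\phi(\sum kk')=0$ modulo $\im\del+\im\delbar$. So the class is independent of all choices. It is therefore preserved by quasi-isomorphisms, and it vanishes if the differentials do.

\emph{Sufficiency, step 1: the generators of degree two.} By assumption $\lk(k,k')=\Phi(kk')$ for a linear form $\Phi$ on $\Sym^4V$. By Poincar\'e duality we can add closed forms to the $u_k$ so that $\int u_ks=\Phi(ks)$ for all $s\in\Sym^2V$. Let $U$ be a copy of $K$ in bidegree $(1,1)$. Let $\cL$ be the free algebra on $V\oplus H^3(X)\oplus U\oplus\del U\oplus\delbar U$, with $V$ and $H^3(X)$ closed and $i\del\delbar u_k=k$. It maps to $A(X)$ by our choices, and to $H(X)$ by killing $U$. Integration gives two functionals $\int$ and $\int_0$ on $\cL^{3,3}$.

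They agree on $\ker\del\delbar$. Indeed, modulo $\im\del+\im\delbar+\bigwedge^2H^3(X)$, an element of $\cL^{3,3}$ is a cubic polynomial in $V\oplus U$. If it is $\del\delbar$-closed, the terms in $\del U\cdot\delbar U$ show that it has degree at most one in $U$. Its linear part $\sum u_ks$ then satisfies $\sum ks=0$, so it has integral zero.

\emph{Step 2: a model.} By hard Lefschetz there is a bigraded subspace $\cH\subset\Sym V\oplus H^3(X)$ mapping isomorphically to $H(X)$. Starting from $\cM_0=\cL$, we construct maps $\cM_r\to A(X)$ such that in degrees $\leq4$ we have $\ker\del\cap\ker\delbar=\cH\oplus K$. Write $\cM_r=\cH\oplus C$, where $C$ is the kernel of $\cM_r\to A(X)\to H(X)$. Let $I$ be the sum of squares with $\del\delbar I=C\cap\ker\del\cap\ker\delbar$. Since sums of squares are injective, $C$ embeds in $I$, and the map $C\to\ker(A(X)\to H(X))$ extends to $I$. We have $I^{\leq1}=0$ and $\dim I^2=\dim K=\dim C^2$, so $I/C$ lies in degrees $\geq3$. Obtain $\cM_{r+1}$ by freely adjoining a complement of $C$ in $I$. It contains $\cH\oplus I$ and equals it in degrees $\leq 4$.

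The algebra $\cM=\bigcup\cM_r$ is free over $\cL$ on generators of degree $\geq3$. It is also the union of the bicomplexes $\cH\oplus I$, so $\cM\to A(X)$ is a quasi-isomorphism.

\emph{Step 3: products in degree three.} Put $R^p=\cM^p/\cL^p$. The maps $\del,\delbar\colon R^3\to R^4$ are injective. Indeed, if $y\in\cM^3$ and $\del y\in\cL^4=\Sym^2(V\oplus U)$, then $\del y$ lies in $\Sym^2V$ because it is $\del$-closed, and in $K$ because it is $\del$-exact. So $y-\delbar u$ is $\del$-closed for some $u\in U$, and hence lies in $\cH^3+\del\cM^2\subset\cL^3$.

Now let $y\in\cM^2\cM^4+\cM^3\cM^3$ be $\del\delbar$-closed of bidegree $(3,3)$. We claim that its image in $\bigwedge^2R^3$ is zero. Write this image as $\sum_{p\geq2}y_p$ with $y_p\in R^{p,3-p}\otimes R^{3-p,p}$, and suppose $p$ is maximal with $y_p\neq0$. Modulo the ideal generated by $\cM^2$ and $\cM^3$, the component of $\del\delbar y$ in $R^{p+1,3-p}\otimes R^{3-p,p+1}$ is $\pm(\del\otimes\delbar)y_p\neq0$, a contradiction.

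\emph{Step 4: the quotient.} By step 1 there is a functional $t$ on $\cM^{3,3}$ which equals $\int$ on $\ker\del\delbar$ and $\int_0$ on $\cL^{3,3}$. Place $K^*$ in bidegree $(1,1)$ and obtain $\cB$ from $\cM$ by freely adjoining $\square K^*$. Then $\cM\to\cB$ is a quasi-isomorphism. Choose a projection $\pi\colon\cM^{2,2}\to K$ which kills $\cH^4+U\cL^2$. Extend $t$ to $\cB$ by $t(k^*y)=k^*(\pi y)$, by zero on $\im\del+\im\delbar$, and by zero on terms of higher order in $\square K^*$.

The pairing $t(yy')$ is non-degenerate on $\cP=\cH\oplus\square U\oplus\square K^*$. So $\cB=\cP\oplus\cP^\perp$, where $\cP^\perp$ has no cohomology and lies in degrees $\geq3$. Thus the pairing on $\cP^\perp$ reduces to an alternating form on $(\cP^\perp)^3\cong R^3$. By step 3, this form is induced by a functional on $\cM^{3,3}$ that vanishes on $\ker\del\delbar+\cM^2\cM^4+\cL^3\cM^3$. Extend that functional by zero to $\cB$ and subtract it from $t$.

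Now $\cP^\perp$ is the radical of the pairing. So it is an ideal, and $\cB\to\cB/\cP^\perp$ is a quasi-isomorphism. Since $U\cL^2\subset\cP^\perp$, the image of $\cL$ in the quotient is $\cH\oplus\square U$, a quasi-isomorphic subalgebra. Its radical is $\square U$. Dividing by it gives a quasi-isomorphic cbba with zero differentials.
\end{proof}

\subsection{The family $X_\tau$}
We recall the construction in \cite[Section 3]{MMS}. Put $C_\tau=\C/(\Z+\Z\tau)$. Then $X_\tau$ is the crepant resolution of the quotient of $C_{2\tau}\times C_i\times C_i$ by the involutions $(t+\tau,-z_1,-z_2)$ and $(-t,z_1,-z_2)$. It has $b_2=19$ and sixteen disjoint exceptional divisors $E_{k,l}$, $0\le k,l\le3$. On $E_{k,l}$, the coordinate $t$ is the $k$-th $2$-torsion point of $C_\tau$ and $z_{s(k)}$ is the $l$-th $2$-torsion point of $C_i$. Here $s(0)=s(1)=2$ and $s(2)=s(3)=1$. The coordinates $(t,z_s)$ define a morphism to the resolved quotient surface $\Sigma_s$, and $E_{k,l}$ is the pullback of a $(-2)$-curve in $\Sigma_{s(k)}$.

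\begin{proof}[Proof of Corollary \ref{corC}]
By \eqref{eqn: MMS} we may assume $|1-\lambda(\tau)|=1$. Let $x_0,x_1,x_2$ be the pullbacks under $t,z_1,z_2$ of $2$-forms of integral one on $C_\tau/\pm1$ and $C_i/\pm1$ which vanish near the branch points. Represent $E_{k,l}$ by a form with small support pulled back from $\Sigma_{s(k)}$. We make these choices equivariantly for the $2$-torsion translations of $z_1$ and $z_2$.

The monomials $x_j^2$, $x_0E_{k,l}$, $x_{s(k)}E_{k,l}$ and the products of two different $E_{k,l}$ vanish as forms. Further elements of $K$ are $\xi_{k,l}=E_{k,l}^2+c_kx_0x_{s(k)}$ for suitable $c_k\neq0$. Modulo these relations $19=b_4$ monomials remain, so the relations span $K$.

If $s(k)=s(k')$, then $\lk(\xi_{k,l},\xi_{k',l'})=0$, because all forms involved come from a surface. If $k\le1<k'$, this linking number is some $g_{kk'}$ independent of $l,l'$, by equivariance. The left side of \eqref{eqn: MMS} is
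\[
\lk(E_{0,0}^2-E_{1,0}^2,\ E_{2,0}^2-E_{3,0}^2)=g_{02}-g_{03}-g_{12}+g_{13}.
\]
As this vanishes, we can write $g_{kk'}=\alpha_k+\alpha_{k'}$. Define $\Phi$ on $\Sym^4V$ by $\Phi(E_{k,l}^2x_0x_{s(k')})=\alpha_k/c_{k'}$ for $s(k')\neq s(k)$, and by zero on all other monomials. Then $\lk(\xi,\xi')=\Phi(\xi\xi')$ on our basis of $K$, and Theorem \ref{thmB} applies.
\end{proof}

\section{Construction of the manifolds}

\subsection{Overview} From now on cohomology has real coefficients. The manifold $X_3=Y$ is a small resolution of a fibre product of two elliptic surfaces with five common reducible fibres. For $n\geq4$, the manifold $X_n$ resolves a quotient of $Y\times Z$ by an involution. We choose $Z$ so that its fixed divisor has trivial normal bundle, which keeps the intersection form simple.

\subsection{The $3$-fold}
For $k=1,2$ let $S_k\to\CP^1$ be the rational elliptic surface
\[
y^2=x(x-t)(x-g_k(t)),\qquad g_1=\tfrac32(t-1)(t-2),\quad g_2=-2(t-1)(t-3).
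\]
It has six singular fibres, all of type $I_2$. Five lie over $\{p_1,\dots,p_5\}=\{0,1,2,3,\infty\}$. The sixth lies over $\frac23$ for $S_1$ and over $\frac32$ for $S_2$, so the generic fibres are not isogenous. Let $\Theta^\pm_{k,i}$ be the components over $p_i$.

The fibre product $S_1\times_{\CP^1}S_2$ is an anticanonical divisor in $S_1\times S_2$. Its singularities are four nodes over each $p_i$. Blowing up the surfaces $\Theta^+_{1,i}\times\Theta^+_{2,i}$ gives a projective small resolution $Y$ with trivial canonical bundle, cf.\ \cite{Sch}. The fibres of $Y\to\CP^1$ are reduced, so $\pi_1(Y)$ is generated by loops in the two factors of a general fibre. The zero sections place these loops in copies of $S_1$ and $S_2$. So $Y$ is simply connected, and $h^{2,0}(Y)=0$ by Serre duality.

Inversion on $S_1$ preserves each $\Theta^\pm_{1,i}$ and lifts to an involution $\iota$ of $Y$. Its fixed locus consists of the preimages $\Delta^1,\dots,\Delta^4$ of the $2$-torsion sections of $S_1$. These sections are disjoint $(-1)$-curves.

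\subsection{The cubic form}
For $n=3$ put $W=H^2(Y)$ and $V_1=H^2(S_1)$. For $n\geq4$ let $W$ and $V_1$ be the $\iota$-invariant parts of these spaces. In both cases put $V_2=H^2(S_2)$. We regard $V_k$ as a subspace of $W$ and write $(u\cdot u')$ for its intersection form on $S_k$. By hard Lefschetz, the span $W^2\subset H^4(Y)$ of products is dual to $W$.

Let $f$ be the class of a fibre. Let $D_i^{\alpha\beta}$, for $\alpha,\beta=\pm1$, be the class of the strict transform of $\Theta^\alpha_{1,i}\times\Theta^\beta_{2,i}$. Then
\[
4D_i^{\alpha\beta}=f+\alpha a_i+\beta a_i'+\alpha\beta r_i,
\]
where $a_i=\Theta^+_{1,i}-\Theta^-_{1,i}\in V_1$, $a_i'=\Theta^+_{2,i}-\Theta^-_{2,i}\in V_2$ and $r_i=\sum\alpha\beta D_i^{\alpha\beta}$. Note that $(a_i\cdot a_i)=(a_i'\cdot a_i')=-8$. Choose $\sigma_k\in V_k$ with $(\sigma_k\cdot f)=1$ and $(\sigma_1\cdot a_i)=(\sigma_2\cdot a_i')=0$. Classes from different fibres have product zero, and for $u,u'\in V_1$ and $v,v'\in V_2$ we have
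\begin{equation}\label{eqn: table}
\begin{gathered}
uu'=(u\cdot u')f\sigma_1,\qquad vv'=(v\cdot v')f\sigma_2,\qquad f\sigma_1\sigma_2=1,\\
r_iuv=(u\cdot a_i)(v\cdot a_i'),\qquad r_i^2u=-8(u\cdot f),\qquad r_i^2v=-8(v\cdot f).
\end{gathered}
\end{equation}
The second line holds because $uD_i^{\alpha\beta}$ is $(u\cdot\Theta^\alpha_{1,i})$ times the class of a general curve $\{pt\}\times\Theta^\beta_{2,i}$, and near this curve $r_i$ agrees with $\alpha a_i'$.

Let $N_k\subset V_k$ be the orthogonal complement of $f$. Let $M_k\subset N_k$ be the subspace orthogonal to all $\Theta^\pm_{k,i}$; it has codimension $5$. Let $N_0$ be the span of the $D_i^{\alpha\beta}$, and put
\[
M=M_1+M_2,\qquad N=N_0+M=N_1+N_2+\textstyle\sum_i\R r_i .
\]
Then $fN=0$ and $N_0M=0$. As the generic fibres are not isogenous, divisor classes on their product come from the factors. Hence $W=N\oplus\R\sigma_1\oplus\R\sigma_2$. For $w\in W$ we write $w\equiv\tau_1\sigma_1+\tau_2\sigma_2$ modulo $N$.

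\begin{lem}\label{lem: cubic}\,
\begin{enumerate}
\item For $y\in N$, each of the conditions $yN^2=0$ and $y(N_1+N_2)N=0$ is equivalent to $y\in M$.
\item For $y\in N$ we have $y^2\sigma_k\leq0$, with equality exactly if $y\in N_k$.
\item Every linear form on $N/M$ can be written as $y\mapsto-\sum_s yz_s^2$ with $z_s\in N$.
\item If $y\in N$ and $V_1y$, $V_2y$ have dimension at most one, then $y\in M$ or $y$ is a multiple of some $D_i^{\alpha\beta}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $y=y_1+y_2+\sum c_ir_i$ with $y_k\in N_k$, and use \eqref{eqn: table}.

(1) We have $MN^2=M^3=0$. Conversely, $ya_ia_i'=0$ gives $c_i=0$. Then $ya_i'r_i=ya_ir_i=0$ gives $y_k\in M_k$.

(2) We have $y^2\sigma_1=(y_2\cdot y_2)-8\sum c_i^2$, and $N_2/\R f$ is negative definite. The case $k=2$ is symmetric.

(3) These forms make up a convex cone. For $a\in N_1\cup N_2$ and $z\in N$ we have $y(sa\pm z/s)^2\to\pm2yaz$ as $s\to\infty$. By (1) the cone is dense in $(N/M)^*$, so it is the whole space.

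(4) The bilinear form $yuv$ on $V_1\times V_2$ corresponds to the tensor $y_1\otimes f+f\otimes y_2+\sum c_i\,a_i\otimes a_i'$. This tensor determines $y$ and has rank at most one.

If all $c_i$ vanish, it follows that $y\in N_1$ or $y\in N_2$; say $y\in N_1$. The classes $ya_i'$ and $y\sigma_2$ pair with $(r_i,a_i)$ as $(y\cdot a_i)(-8,0)$ and $(y\cdot a_i)(0,1)$. They are linearly dependent, so $y\in M_1$.

Otherwise the tensor is a multiple of $(a_i+\alpha f)\otimes(a_i'+\beta f)$ for one $i$ and some $\alpha,\beta\in\R$. So we may assume $y=r_i+\beta a_i+\alpha a_i'+\alpha\beta f$. For $u=\sigma_1+\frac\alpha8a_i$ we have $uyV_2=0$. The line $V_1y$ pairs non-trivially with $V_2$, so $uy=0$. Thus $0=uyr_i=8(\alpha^2-1)$. Likewise $\beta^2=1$.
\end{proof}

\subsection{The $n$-folds}
Let $m=n-3\geq1$. Let $Z\subset\CP^1\times\CP^m$ be the smooth hypersurface $s_0^2\psi_0+s_1^2\psi_1=0$, with $\psi_0,\psi_1$ general of degree $m+1$. Its canonical bundle is trivial, it has holomorphic forms only in degrees $0$ and $m$, and it is simply connected for $m\geq2$. The involution $\iota'\colon s_1\mapsto-s_1$ fixes the fibres over $0$ and $\infty$. All components $B$ of these fibres have trivial normal bundle and the same class $h$.

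Blow up $Y\times Z$ along all $\Delta^l\times B$, and let $X_n$ be the quotient by $\iota\times\iota'$. As in \cite{CH}, it is smooth and projective with trivial canonical bundle. The lifts of the involution to the universal cover of the blow-up have fixed points, and they generate the group whose quotient is $X_n$. So $X_n$ is simply connected \cite{Arm}. Both $\iota$ and $\iota'$ change the sign of the holomorphic volume form, so $X_n$ has holomorphic forms only in degrees $0$ and $n$. By the decomposition theorem \cite{Bea}, its holonomy is $\SU(n)$.

\subsection{The intersection form of $X_n$}
We compute in the invariant cohomology of the blow-up, which contains the algebra generated by $W$. Let $G_j$ be the classes of the exceptional divisors, and let $\Delta_j\in\{\Delta^1,\dots,\Delta^4\}$ be the divisor under $G_j$. A class in $V=H^2(X_n)$ has the form $y=w+u-\sum\varepsilon_jG_j$, with $w\in W$ and $u\in H^2(Z)^{\iota'}$. The $j$-th centre has normal bundle $\cO(\Delta_j)\oplus\cO$, and $\Delta_j^2=-f\sigma_1$, $\Delta_j^3=0$. The blow-up formula gives
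\begin{equation}\label{eqn: blowup}
y^n=\tbinom n3\big(u^m\,w^3-m\,u^{m-1}h\,(E_2+E_3)\big),\qquad E_2=\tfrac32\sum\varepsilon_j^2\,w^2\Delta_j,\quad E_3=\tau_2\sum\varepsilon_j^3 .
\end{equation}

The space $H^2(Z)^{\iota'}$ has dimension $1$ for $m=1$, dimension $10$ for $m=2$, and dimension $2$ for $m\geq3$. For $m\geq 2$ choose $h'$ in it with $h'^m=0\neq h'^{m-1}h$. Write $u=bh+\eta h'+v$. The term $\eta h'$ is absent for $m=1$, and $v\in\langle h,h'\rangle^\perp$ occurs only for $m=2$. Up to a constant factor, \eqref{eqn: blowup} becomes
\begin{equation}\label{eqn: vol}
\Vol=\eta^{m-1}P+\kappa(v)\,w^3,\qquad P=F-E_2-E_3,\quad F=b\,w^3,
\end{equation}
where $\kappa$ is a non-degenerate quadratic form. So $P$ is a quartic on $V_0=W\oplus\R h\oplus\bigoplus\R G_j$.

The class $x=f+\sum_l\Delta^l\in V_1$ satisfies $x\Delta^l=0$ and $x^2=4f\sigma_1$. Writing $\del_y$ for the derivative in the direction $y$, we find
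\begin{equation}\label{eqn: derivatives}
\del_xP=3b\,w^2x,\qquad \del_fP=6\tau_2\Lambda,\qquad\text{where }\Lambda=b\tau_1-\tfrac12\sum(\Delta_j\cdot f)\varepsilon_j^2 .
\end{equation}
For $n=3$ we put $V=W$ and $\Vol=w^3$.

\begin{lem}\label{lem: kernel}
The Hessian of $\del_f\Vol$ has kernel $N$ everywhere if $n=3$, and at all points with $v=0$ and $\eta^{m-1}\tau_1\tau_2\Lambda\neq0$ if $n\geq4$. In particular, $N$ is the annihilator of $f$ in $V$.
\end{lem}
\begin{proof}
For $n=3$ we have $\del_f\Vol=6\tau_1\tau_2$. For $n\geq4$ we have $\del_f\Vol=6\tau_2\eta^{m-1}\Lambda+6\tau_1\tau_2\kappa(v)$, and the second term gives a non-degenerate block in $v$. Away from its zeros, a homogeneous polynomial of degree $\geq2$ has non-degenerate Hessian exactly if its logarithm does. This holds for $\tau_2\eta^{m-1}\Lambda$, since the factors involve disjoint variables and $\Lambda$ is a non-degenerate quadratic form.
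\end{proof}

\section{From the cohomology ring to the Massey product}

Let $X$ be as in Theorem \ref{thmA}, and identify its cohomology ring with that of $X_n$. At this point nothing is known about the position of the K\"ahler cone of $X$ in $V$.

\subsection{The Hodge structure}

\begin{prop}
We have $h^{2,0}(X)=0$. Hence $X$ is projective and $V$ is spanned by divisor classes.
\end{prop}
\begin{proof}
We may assume $n\neq5$. Let $\delta$ be the real derivation acting on $H^{p,q}(X)$ by $i(p-q)$. It is semisimple and generates a circle action.

From $f^2=0$ and $fN=0$ we get $\delta f\in N$ and $\delta f\cdot N^2=0$. So $\delta f\in M$. Apply $\delta^2$ to $fa_1=0$ and multiply by $a_1$. This gives $\delta^2f\cdot f\sigma_1=0$. Since $f\,\delta^2f=-(\delta f)^2$, Lemma \ref{lem: cubic}(2) shows $\delta f\in N_1$. Likewise $\delta f\in N_2$. So $\delta f\in\R f$, which forces $\delta f=0$.

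The circle therefore preserves $N$, $M$ and the set $\{z^2: z\in N,\ z^2N=0\}$. By Lemma \ref{lem: cubic}(2), this set is the quadrant spanned by $-f\sigma_1$ and $-f\sigma_2$. So the circle fixes $f\sigma_k$ and preserves $N_k=\{z\in N:z^2\in\R f\sigma_k\}$ and $M_k=M\cap N_k$.

As $N_k/M_k$ has odd dimension, $N_k$ contains a real $(1,1)$-class $z\notin\R f$. For a K\"ahler class $\omega$, the index theorem gives $z^2\omega^{n-2}<0$. By \eqref{eqn: table}, $y^2\omega^{n-2}\leq0$ for all $y\in N_k$. This form is positive on real parts of $(2,0)$-classes, so $\delta=0$ on $N_k$. Also $\delta=0$ on the line $N^3=W^3$. Hence $\delta r_i\cdot N_1N_2=0$, so $\delta r_i\in N_1+N_2$, and $\delta r_i=0$ by semisimplicity. Next, $f\,\delta\sigma_k=0$ gives $\delta\sigma_k\in N$, so $\delta=0$ on $W$. This settles $n=3$.

For $n\geq4$, the circle preserves the annihilator $W\oplus\bigoplus\R G_j$ of $W^3$. The quotient has dimension at most two and carries the invariant polynomial $\eta^{m-1}b$, so the action on it is trivial. Thus any $y\in H^{2,0}(X)$ has the form $w-\sum\varepsilon_jG_j$, with complex coefficients. By type, $y^2W\omega^{m-1}=0$. Pair this with $W$ and with $G_j$. As $\eta^{m-1}\neq0$ at $\omega$, formula \eqref{eqn: vol} gives
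\[
\textstyle\sum_j\varepsilon_j^2\Delta_j=0,\qquad\varepsilon_j(2w\Delta_j-\varepsilon_j\Delta_j^2)=0 .
\]
By the second equation, the nonzero $\varepsilon_j$ belonging to one $\Delta^l$ are equal. The $\Delta^l$ are linearly independent, so by the first equation all $\varepsilon_j$ vanish. Then $y\in W\otimes\C$, so $y=0$.
\end{proof}

\subsection{The sign of $f$ on divisors}
Call a real symmetric bilinear form $Q$, possibly degenerate, \emph{Lorentzian} if it has exactly one positive eigenvalue. If $Q(e,e)\geq0$ and $e\notin\ker Q$, then:
\begin{itemize}
\item[(L1)] $Q$ is negative semidefinite on $e^\perp$.
\item[(L2)] If $Q(y,y)$, $Q(y,y')$, $Q(y',y')$ are positive, then $Q(e,y)$ and $Q(e,y')$ are nonzero and have the same sign.
\end{itemize}

Fix a very ample class $\omega$ on $X$. Changing the identification of $H^2$ by a sign if needed, we assume $f\omega^{n-1}>0$. We have $\int_Xy^n=c\Vol(y)$ with $c\neq0$.

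For $n\geq4$ we normalize further. If $m=2$, then $uh\neq0$ at $\omega$. Otherwise the rows belonging to the $\varepsilon_j$ in the Hessian of \eqref{eqn: blowup} would be proportional, contradicting hard Lefschetz. So for $m\geq2$ we can choose $h'$ such that $\eta=1$ and $v=0$ at $\omega$. Replacing $h,G_j,\Delta_j$ by their negatives changes $P$ into $-P$ and preserves the shape of \eqref{eqn: vol} and \eqref{eqn: derivatives}. So we may also assume $c>0$.

From now on $w,b,\tau_k,\varepsilon_j$ are the coordinates of $\omega$, and all functions are evaluated at $\omega$. Put $g=-\sum\varepsilon_jG_j$ and, for $D\in V$,
\[
q(y,y')=yy'\omega^{n-2},\qquad Q_D(y,y')=Dyy'\omega^{n-3}.
\]
The form $q$ is non-degenerate and Lorentzian. For $n\geq4$, these forms are positive multiples of the Hessians of $\Vol$ and $\del_D\Vol$. In the next two proofs we drop the positive factors.

\begin{lem}\label{lem: omega}
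We have $\tau_1,\tau_2>0$. If $n\geq4$, then also $b,\Lambda>0$, $w^2x\neq0$, and
\[
F\geq0,\qquad F+E_3\geq0,\qquad F+3E_2+7E_3\geq0 .
\]
\end{lem}
\begin{proof}
By the index theorem, $q(f,\sigma_1)=-\frac18q(a_1,a_1)>0$, and likewise $q(f,\sigma_2)>0$. For $n=3$, these two numbers and $q(f,\omega)$ are $c\tau_2$, $c\tau_1$ and $2c\tau_1\tau_2$, which proves the claim. For $n\geq4$ they are positive multiples of $b\tau_2$, $\Lambda$ and $\tau_2\Lambda$. So $b,\tau_2,\Lambda>0$.

Since $q(x,x)=4q(f,\sigma_1)>0$, we have $q(x,\omega)\neq0$, that is, $w^2x\neq0$. By \eqref{eqn: derivatives}, $x$ is orthogonal to $g$ and to $w-2bh$. Applying (L1) to $g$ and to $w-2bh+\nu g$ gives
\[
E_2+3E_3\geq0,\qquad 3F+(1+4\nu+\nu^2)E_2+3\nu(1+\nu)E_3\geq0\quad(\nu\in\R).
\]
Take $\nu=-\frac13,-\frac23,\frac13$ and add $\frac29,\frac{11}9,\frac{59}9$ times the first inequality, respectively. This gives the three inequalities claimed. Finally, $h$ is isotropic and $q(h,\omega)$ is a positive multiple of $w^3=F/b\geq0$. So $f$ and $h$ span different rays of the same half of the null cone, and $6\tau_1\tau_2=q(f,h)>0$.
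\end{proof}

\begin{prop}\label{prop: sign}
If $Q_D$ is Lorentzian and $Q_D(\omega,\omega)>0$, then $Q_D(f,\omega)\geq0$.
\end{prop}
\begin{proof}
Write $Q=Q_D$ and suppose $Q(f,\omega)<0$. By (L1) for $e=f$, we have $Q(f,\sigma_1)=-\frac18Q(a_1,a_1)\geq0$, and likewise $Q(f,\sigma_2)\geq0$. Hence
\begin{equation}\label{eqn: fw}
Q(f,w)=\tau_1Q(f,\sigma_1)+\tau_2Q(f,\sigma_2)\geq0 .
\end{equation}
For $n=3$ we have $w=\omega$, and this is already a contradiction.

Let $n\geq4$ and $d=n-2$. We work on the subspace $v=0$. There $Q$ is the Hessian of $U=\del_D\Vol$, so that $Q(y,\omega)=d\,\del_yU$ and $Q(\omega,\omega)=d(d+1)U$. Both $U$ and $P$ are positive at $\omega$. On the slice $\eta=1$ we have $U=\zeta P+\dot P$. Here $\zeta=(m-1)\eta(D)$, and the dot is the derivative along the component $D_0$ of $D$ in $V_0$. Put
\[
\beta=\zeta+\dot b/b,\qquad\theta=\dot\tau_2/\tau_2,\qquad\rho=\zeta+\theta+\dot\Lambda/\Lambda .
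\]
Then $Q(f,\sigma_1)=6b\tau_2(\beta+\theta)$, $Q(f,\sigma_2)=6\Lambda(\rho-\theta)$ and $Q(f,\omega)=d\rho\,\del_fP$. Therefore
\begin{equation}\label{eqn: beta}
\beta\geq-\theta\geq-\rho>0 .
\end{equation}
For the component $\omega_0$ of $\omega$ in $V_0$, Euler's formula gives
\begin{equation}\label{eqn: omega0}
Q(f,\omega_0)=(2\rho+\zeta)\del_fP,\qquad Q(\omega_0,\omega)=d(3U+\zeta P),\qquad Q(\omega_0,\omega_0)=6(U+\zeta P).
\end{equation}

\emph{The case $\zeta\leq0$.} This includes $m=1$. The class $y=(2\rho+\zeta)\omega-d\rho\,\omega_0$ is orthogonal to $f$, and
\[
Q(y,y)=\big(d(2\rho+\zeta)^2+d^2(\zeta^2-2\rho\zeta-2\rho^2)\big)U+2d^2\zeta\rho(\rho-\zeta)P .
\]
If $\zeta/3<\rho<0$, this is positive, contradicting (L1). So $|\theta|\geq|\rho|\geq|\zeta|/3$.

By \eqref{eqn: derivatives} we have $Q(x,w)-\frac1dQ(x,\omega)=3\beta b\,w^2x\neq0$, so $x\notin\ker Q$. Also $Q(x,x)=4Q(f,\sigma_1)\geq0$ and $Q(x,g)=0$. Thus $Q(g,g)\leq0$ by (L1).

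Split $U=\sum U_{ij}$ by the degrees $i$ in $w$ and $j$ in $\varepsilon$. The terms which occur are $U_{20}$, $U_{21}$, $U_{12}$ and
\[
U_{30}=\beta F,\qquad U_{22}=-\zeta E_2,\qquad U_{13}=-\zeta E_3,\qquad U_{03}=-\theta E_3 .
\]
The inequality $Q(g,g)=\sum j(j-1)U_{ij}\leq0$ reads $U_{12}\leq\zeta E_2+3(\zeta+\theta)E_3$. With \eqref{eqn: beta} and Lemma \ref{lem: omega}, we obtain
\begin{align*}
J&:=U_{30}+U_{03}\geq|\theta|(F+E_3)\geq\tfrac13|\zeta|(F+E_3)\geq0,\\
I&:=U_{30}-U_{12}-U_{13}-2U_{03}\geq J+|\zeta|(E_2+2E_3)\geq\tfrac13|\zeta|(F+3E_2+7E_3)\geq0 .
\end{align*}
It follows that
\[
Q(w,\omega)=d\sum iU_{ij}=d(2U+I)>0,\qquad Q(w,w)=\sum i(i-1)U_{ij}=2(U+I+J)>0 .
\]
Now (L2) gives $Q(f,w)<0$, contradicting \eqref{eqn: fw}.

\emph{The case $\zeta>0$.} The restriction of $Q$ to $V_0$ is the Hessian at $\omega_0$ of $\del_{D'}P$, where $D'=D_0+\frac\zeta2\omega_0$. By \eqref{eqn: omega0} it is positive on $\omega_0$, and so it is Lorentzian. The argument for $m=1$ uses only the quartic $P$ and Lemma \ref{lem: omega}. It therefore applies to $D'$ and gives $Q(f,\omega_0)\geq0$. But $Q(\omega_0,\omega)>0$ by \eqref{eqn: omega0}, which contradicts (L2).
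\end{proof}

\subsection{The fibration}
Let $T\subset X$ be a smooth intersection of $n-3$ hyperplane sections. By the Lefschetz theorem, $H^1(T)=0$ and $H^2(T)=V$. In this subsection products are taken on $T$, so $q(y,y')=yy'\omega$. On $W$, the cubic form of $T$ is a nonzero multiple of that of $Y$. In particular, $W^2$ injects into $H^4(T)$.

Effective divisors will come from the following lemma. Its proof is Mumford's argument for Ramanujam's vanishing theorem \cite{Mum}, run on a $3$-fold.

\begin{lem}\label{lem: big}
Let $L\in V$ satisfy $L^3>0$, $q(L,L)>0$, and $q(L,D)\geq0$ for all prime divisors $D\subset T$. Then $L$ is pseudo-effective.
\end{lem}
\begin{proof}
After adding a small ample class and scaling, $L$ is a line bundle and $q(L,D)>0$ for all prime $D$. It suffices to show $H^1(T,-L)=0$ for every such $L$. Then $H^2(T,K_T+kL)=0$ for all $k\geq1$, so $K_T+kL$ has sections for large $k$ by Riemann-Roch.

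Suppose $0\to\cO\to E\to L\to0$ does not split. Bogomolov's inequality \cite[Thm 7.3.1]{HL} says that a slope semistable rank two bundle satisfies $(4c_2-c_1^2)\omega\geq0$. So $E$ has a saturated invertible subsheaf $A$ with $q(2A-L,\omega)>0$. Since $A$ has positive degree, the map $A\to L$ is nonzero. Thus $A=L-D$ with $D$ effective, and $D\neq0$ as the extension does not split. The class $c_2(E(-A))=-AD$ is effective or zero, so $q(L,D)\leq q(D,D)$.

Now $L-2D$ has positive degree and positive square for $q$. Hence $q(L,L)>2q(L,D)$. On the other hand, the index theorem gives $q(L,L)q(L,D)\leq q(L,L)q(D,D)\leq q(L,D)^2$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop: fibration}
There are a morphism $\varphi\colon T\to\CP^1$, distinct points $t_1,\dots,t_5$ and a number $c_0>0$ such that $c_0\varphi^*(t_i)=\sum_{\alpha,\beta}C_i^{\alpha\beta}$. Here $C_i^{\alpha\beta}$ is a positive real multiple of a prime divisor and has class $D_i^{\alpha\beta}$.
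\end{prop}
\begin{proof}
Let $D\subset T$ be a prime divisor with resolution $\tilde D$. The index theorem on $\tilde D$ shows that $Q_D$ is Lorentzian. So $q(f,D)\geq0$ by Proposition \ref{prop: sign}. Call $D$ \emph{vertical} if $q(f,D)=0$.

If $D$ is not vertical, then (L1) gives $Dz^2\leq0$ for $z\in N$, and (L2) gives $fAD>0$ for ample $A$. If $D$ is vertical, then $f|_{\tilde D}=0$ by the index theorem. So $D$ lies in $\ker Q_f$, which is $N$ by Lemmas \ref{lem: kernel} and \ref{lem: omega}. Then $V_k|_{\tilde D}$ is isotropic by \eqref{eqn: table}, and so has dimension at most one. By Lemma \ref{lem: cubic}(4), the class of $D$ lies in $M$ or is a multiple of some $D_i^{\alpha\beta}$.

We claim that the vertical divisors of the second kind generate $N_0/\R f$ as a convex cone. Suppose they do not. The form $q$ is negative definite on $N_0/\R f$, and $N_0M=0$. So there is $z\in N_0$ with $q(z,z)<0$ and $q(z,D)\geq0$ for all vertical $D$. By Lemma \ref{lem: cubic}(3), there are $z_s\in N$ with $q(z,y)=-\sum yz_s^2$ for $y\in N$. Since $N=\ker Q_f$, there is $y_0\in V$ with
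\[
q(z,y)=-\textstyle\sum yz_s^2+fy_0y\qquad\text{for all }y\in V.
\]
Choose $\mu$ such that $y_0+\mu\omega$ is ample, and put $z'=z+\mu f$. Then $q(z',D)\geq0$ for every prime divisor $D$. Choose $\nu>0$ with $q(z',\omega+\nu z')<0$. For large $\mu'$, the class $L=\omega+\nu z'+\mu'f$ satisfies the hypotheses of Lemma \ref{lem: big}, because $fz'=f^2=0$ and $f\omega^2>0$. So $L$ is pseudo-effective, while $q(z',L)<0$. This contradiction proves the claim.

The space $N_0/\R f$ is a direct sum of five $3$-dimensional spaces. The $i$-th is spanned by the four $D_i^{\alpha\beta}$, whose only relation there is that their sum vanishes. Effective divisors have positive degree, so each line $\R D_i^{\alpha\beta}$ contributes at most one ray to our cone. By the claim, all four lines contribute, and with the same sign. The sign is positive because $f\omega^2>0$. This gives the $C_i^{\alpha\beta}$. Put $F_i=\sum_{\alpha,\beta}C_i^{\alpha\beta}$, which has class $f$.

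For $i\neq j$ the supports of $F_i$ and $F_j$ are disjoint, since their components have product zero. The line $\R f$ is the intersection of the spans of the components of $F_1$ and of $F_2$, so it is rational. As $H^1(T)=0$, suitable multiples of $F_1$ and $F_2$ are integral and linearly equivalent. They span a base point free pencil. Its Stein factorization $\varphi$ has target $\CP^1$, again because $H^1(T)=0$, and $f$ is $c_0>0$ times the class of a fibre.

The components of $F_i$ lie in fibres. Any other fibre component $D$ meeting $F_i$ would have $q(f,D)=q(F_i,D)>0$, which is impossible. So the support of $F_i$ contains a whole fibre $\varphi^{-1}(t_i)$. Its four components have linearly independent classes, so $F_i=c_0\varphi^*(t_i)$.
\end{proof}

\subsection{Evaluation of the Massey product}
For a real divisor $A$ supported on $F_i$, let $\omega_A$ be a Chern form for $A$, taken with respect to metrics that are trivial outside a small neighbourhood of $F_i$. The classes $a_i$ and $a_i'$ are represented by $\sum\alpha C_i^{\alpha\beta}$ and $\sum\beta C_i^{\alpha\beta}$. We use the letters $a_i,a_i'$ also for the corresponding forms. We take $\omega_{F_i}=c_0\varphi^*\mu_i$, with $\mu_i$ such a form for the point $t_i$. Finally, we represent $\sigma_1,\sigma_2$ by closed $(1,1)$-forms.

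\begin{lem}\label{lem: local}
If a $(1,1)$-form $u$ on $T$ is $\del\delbar$-closed on the chosen neighbourhood of $F_i$, then
\[
\int_Tu\,a_i^2=-8\int_Tu\,\omega_{F_i}\sigma_1,\qquad\int_Tu\,a_i'^2=-8\int_Tu\,\omega_{F_i}\sigma_2 .
\]
\end{lem}
\begin{proof}
For a closed $(1,1)$-form $y$, the Lelong-Poincar\'e formula gives $\int_Tu\,\omega_Ay=\int_Auy$. By the $\del\delbar$-lemma, this depends only on the class of $y$ on resolutions of the components of $A$.

The divisor $A_\alpha=C_i^{\alpha+}+C_i^{\alpha-}$ has class $\Theta^\alpha=\Theta^\alpha_{1,i}$. If $y\in V_1$ and $(y\cdot\Theta^\alpha)=0$, then $yD_i^{\alpha\beta}=0$. By the index theorem, $y$ then vanishes on resolutions of both components of $A_\alpha$. So there are constants $\ell_\alpha$ with
\[
\int_Tu\,\omega_{A_\alpha}y=\ell_\alpha\,(y\cdot\Theta^\alpha)\qquad\text{for all }y\in V_1 .
\]
Computing $\int_Tu\,\omega_{A_+}\omega_{A_-}$ in two ways gives $\ell_+=\ell_-$. Hence both sides of the first identity equal $-8\ell_+$. The second is proved in the same way.
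\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $D_1=a_i-a_j$, $D_2=a_i+a_j$, $D_3=a_k'+a_l'$ and $D_4=a_k'-a_l'$. By \eqref{eqn: table}, the products $D_1D_2$, $D_2D_3$, $D_3D_4$ and $D_4D_1$ vanish in $H^4(X)$. So the Massey product is defined, $D_1$ annihilates its indeterminacy, and the integral in the theorem can be computed on $T$. There $D_2D_3$ vanishes as a form. Applying Lemma \ref{lem: local} to each argument in turn, we see that the integral equals
\[
\lk(a_i^2-a_j^2,\ a_k'^2-a_l'^2)=64\,\lk\big((\omega_{F_i}-\omega_{F_j})\sigma_1,\ (\omega_{F_k}-\omega_{F_l})\sigma_2\big).
\]
Choose a coordinate $t$ in which all $t_i$ are finite. There is a smooth function $\chi$ on $\CP^1$ with $i\del\delbar\chi=\mu_i-\mu_j$, which equals $\frac1\pi\log\big|\frac{t-t_i}{t-t_j}\big|$ outside small neighbourhoods of $t_i$ and $t_j$. The last expression is
\[
64\,c_0\int_Tf\sigma_1\sigma_2\cdot\int_{\CP^1}\chi\,(\mu_k-\mu_l)=C\cdot\log\left|\frac{(t_k-t_i)(t_l-t_j)}{(t_k-t_j)(t_l-t_i)}\right|,
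\]
where $C=\frac{64c_0}\pi\int_Tf\sigma_1\sigma_2\neq0$.

Suppose all these numbers vanish, and move $t_5$ to $\infty$. Then $|t_k-t_i|=|t_k-t_j|$ for all distinct $i,j,k\leq4$. So $t_1,\dots,t_4$ are four distinct points of the plane at equal mutual distances, which is impossible.
\end{proof}

\end{document}
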